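# Lyapunov Spectra of Coupled Maps with Extended Spatial Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov spectrum of a ring of $N$ maps, each coupled to $\xi$ neighbors on either side, is determined for large $\xi$ when the local multipliers are independent random variables. The formula is proved uniformly in the system size, covers all but an arbitrarily small fraction of the exponents, and needs no numerical input. The spectrum has two regimes. At most $O(N/\xi)$ exponents follow the eigenvalues of the coupling matrix, while the others trace out the generalized Lyapunov exponent of a single site. Over an open range of parameters the dimension density therefore decays as $\xi^{-\theta_*+o(1)}$, where $\theta_*$ is explicit and can take any value between 0 and 1. For the deterministic lattice of quadratic maps studied by Raj and Paul, the dimension of every ergodic state is shown to be $O(N/\xi)$, and its unstable covariant Lyapunov vectors are shown to keep a fixed share of their power at long wavelengths.

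## 1. Introduction

In fluids, chemical media, ecosystems and neural tissue, instabilities arise locally and are then spread by spatial interactions. The Lyapunov exponents and covariant Lyapunov vectors (CLVs) measure how many degrees of freedom take part in the resulting chaos, and on which length scales [1]. A basic question is how much of this information is fixed by the interactions alone.

Coupled map lattices allow the question to be posed sharply. If all sites have the same derivative, the exponents satisfy

$$\lambda_k=\lambda_1+\ln|\Lambda_k|,\tag{1}$$

where $\Lambda_k$ are the eigenvalues of the coupling matrix sorted by magnitude. This covers maps of constant slope and synchronized states [2]. Equation (1) has also been used as an approximation for tent maps [3] and quadratic maps [4,5].

Raj and Paul [6] applied Eq. (1), with $\lambda_1$ computed numerically, to a coupling of variable range $\xi$. They proposed that the shape of the spectrum is independent of the local map. For $\xi\le7$ they fitted the fractal dimension by a law in $\xi^{-1/2}$, and they observed that the leading CLVs have strong long-wave content.

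The standard model for fluctuating derivatives replaces them by independent random multipliers. Its leading exponent has been estimated for nearest-neighbor coupling, through the analogy with directed polymers [7] and through Langevin equations [8]. For global coupling, Takeuchi et al. [9] estimated $\lambda_1$ by a diffusion approximation and found numerically a flat spectrum bordered by subextensive bands. Velasco et al. [10] argued that $\lambda_1$ tends to the logarithm of the mean multiplier when the multipliers are positive. Recent work treats the exponents of macroscopic observables in globally coupled maps [11] and the spectrum of densely connected random neural networks [12]. We know of no derivation of the spectrum for a lattice with extended coupling and fluctuating multipliers.

We give such a derivation for the random-multiplier model (Theorem 1). It determines $\lambda_1$, identifies the exponents for which Eq. (1) holds, and replaces Eq. (1) for the others. It also gives the scaling of the dimension (Corollary 1). A separate argument, with no statistical assumption, treats the deterministic lattice of [6] (Theorem 2).

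Section 2 sets up the model, §3 contains the results and their proofs, and §4 discusses their scope.

## 2. Approach

The lattice is

$$u_i^{(n+1)}=(1-\epsilon)f(u_i^{(n)})+\frac{\epsilon}{2\xi}\sum_{j=1}^{\xi}\left(f(u_{i+j}^{(n)})+f(u_{i-j}^{(n)})\right),\tag{2}$$

with indices modulo $N$ and $0<\epsilon<1$. We assume that the aspect ratio $\Gamma=N/\xi$ is at least 4. The coupling matrix is

$$A=aI+K,\qquad K=bW,\qquad b=\frac{\epsilon}{2\xi},\qquad a=1-\epsilon-b,$$

where $W_{ij}=1$ if $i$ and $j$ are within distance $\xi$ on the ring (including $i=j$), and $W_{ij}=0$ otherwise. The matrix $A$ is symmetric and stochastic.

Perturbations evolve by $X_n=AD_n\cdots AD_1$, where $D_n$ is diagonal with entries $m_i^{(n)}=f'(u_i^{(n-1)})$. Until §3.6, these multipliers are **independent copies of a real random variable $m$ that has a bounded density and satisfies $|m|\le M$**, with $M\ge1$. Both signs are allowed, and so are values arbitrarily close to zero. Define

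$$\mu=\mathbb E m,\qquad \gamma_*=(1-\epsilon)\,\mathbb E|m|,\qquad L(\theta)=\frac1\theta\ln\mathbb E|m|^\theta,\qquad L(0)=\mathbb E\ln|m|.$$

The function $L$ is the generalized Lyapunov exponent of one site. It is continuous and strictly increasing on $[0,1]$.

We fix $\epsilon$ and the law of $m$, and let $\xi\to\infty$. All error terms, and the positive constants $C$ and $c$, are uniform in $N\ge4\xi$.

By the subadditive ergodic theorem, the sum of the first $p$ exponents is

$$S_p=\lambda_1+\dots+\lambda_p=\lim_{n\to\infty}\frac1n\mathbb E\ln\|\wedge^pX_n\|,$$

and $S_p/p$ is nonincreasing in $p$. If $U$ and $V$ are independent $N\times p$ standard complex Gaussian matrices, then also

$$S_p=\lim_{n\to\infty}\frac1{2n}\mathbb E\ln\det(V^*X_n^*X_nV)=\lim_{n\to\infty}\frac1n\mathbb E\ln|\det(U^*X_nV)|.\tag{3}$$

Indeed, the singular value decomposition and unitary invariance show that the Gaussian averages of $\frac12\ln\det(V^*X^*XV)$ and $\ln|\det(U^*XV)|$ differ from $\ln\|\wedge^pX\|$ by amounts bounded in terms of $N$ alone.

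Write $[X]_{G',G}$ for the minor with rows $G'$ and columns $G$. For sets of $p$ sites, the Cauchy–Binet formula gives

$$[X_n]_{G_n,G_0}=\sum_{G_1,\dots,G_{n-1}}\ \prod_{t=1}^n\Big([A]_{G_t,G_{t-1}}\prod_{i\in G_{t-1}}m_i^{(t)}\Big).\tag{4}$$

This minor is affine in each multiplier and homogeneous of degree $p$ in each $D_t$.

The eigenvalue of $A$ at integer wavenumber $q\in(-N/2,N/2]$ is

$$\Lambda(q)=a+b\sum_{|j|\le\xi}\cos\frac{2\pi qj}N=a+b\,\frac{\sin((2\xi+1)\pi q/N)}{\sin(\pi q/N)}.$$

Thus $|\Lambda(q)-a|\le\min\{1,\Gamma/(4|q|)\}$ and $|\Lambda(q+1)-\Lambda(q)|\le2\pi/\Gamma$. The sorted eigenvalues, which begin with $\Lambda_1=1$, therefore satisfy

$$\#\{k:|\Lambda_k-a|>t\}\le\frac\Gamma t,\qquad|\Lambda_k|\le a+\frac{2\Gamma}k,\qquad|\Lambda_k|-|\Lambda_{k+1}|\le\frac{2\pi}\Gamma.\tag{5}$$

## 3. Results

### 3.1. Spectra of Lyapunov Exponents

**Theorem 1.** *Fix $\delta\in(0,1)$. As $\xi\to\infty$, uniformly in $N\ge4\xi$ and $1\le k\le(1-\delta)N$,*

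$$\boxed{\ \lambda_k=\ln(1-\epsilon)+L(\theta_k)+\ln^+\frac{|\mu\Lambda_k|}{\gamma_*}+o(1),\qquad\theta_k=\min\Big\{1,\frac{\ln(N/k)}{\ln\xi}\Big\},\ }\tag{6}$$

*where $\ln^+x=\ln\max\{1,x\}$. In particular,*

$$\lambda_1\to\ln\max\big\{|\mathbb Em|,\ (1-\epsilon)\mathbb E|m|\big\}.\tag{7}$$

The two branches of Eq. (7) have counterparts for global coupling. The first is the value found in [10] for positive multipliers. The second, evaluated formally for log-normal $|m|$, is the value proposed in [9].

Fix any $\gamma>\gamma_*$. On the indices with $|\mu\Lambda_k|\ge\gamma$, Eq. (6) reduces to Eq. (1). By Eq. (5) there are $O(N/\xi)$ such indices, and there are none if $|\mu|\le\gamma_*$.

For $k=\lceil N\xi^{-\theta}\rceil$ with $0<\theta<1$, we have $|\Lambda_k|\to1-\epsilon$. Equation (1) then predicts the same exponent for every $\theta$, whereas the true limit $\ln(1-\epsilon)+L(\theta)$ increases strictly with $\theta$. Hence Eq. (1) has a nonvanishing error for every admissible multiplier law, whatever value is used for $\lambda_1$.

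The proof bounds $S_p$ from both sides for each of two growth mechanisms.

### 3.2. Growth at Individual Sites

Equation (4) can be read as a sum over the paths of $p$ particles. A particle grows by staying on a site with unusually large multipliers, and it pays a factor $b$ to jump to another site. The upper bound applies the fractional moment method for directed polymers [13] to this sum.

**Proposition 1.** *For $0<\theta\le1$ and every $p$,*

$$\frac{S_p}p\le\ln a+L(\theta)+\frac2\theta\sqrt{\frac Np\Big(\frac{2b}a\Big)^\theta}.\tag{8}$$

*Proof.* Each row of a $j\times j$ submatrix of $W$ is the indicator of a cyclic interval of its columns. Subtract from each column except the last the column that follows it. Every row then has at most three nonzero entries, each equal to $\pm1$. Hadamard's inequality bounds the determinant by $3^{j/2}\le2^j$.

Expand $\bigwedge_{i\in G}(ae_i+bWe_i)$ according to the $j$ factors that contain $W$ and their $j$ destinations. Since $x\mapsto x^\theta$ is subadditive,

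$$\sum_{G'}|[A]_{G',G}|^\theta\le a^{p\theta}\sum_j\binom pj\binom Nj\Big(\frac{2b}a\Big)^{j\theta}\le a^{p\theta}\exp\Big(2\sqrt{pN(2b/a)^\theta}\Big)=:R.$$

Here we used $\sum_jx^j/(j!)^2\le e^{2\sqrt x}$. The norm of $\wedge^pX_n$ is at most the sum of the moduli of its entries. Equation (4) and independence therefore give

$$\mathbb E\|\wedge^pX_n\|^\theta\le\binom Np\big(Re^{p\theta L(\theta)}\big)^n.$$

Jensen's inequality yields Eq. (8). ∎

A lower bound must exclude cancellations in Eq. (4), which has terms of both signs even for positive multipliers. The next lemma lets us spend a small part of the randomness for this purpose. Noise is used in a related way to join blocks of a matrix product in [14].

**Lemma 1.** *We have $\sup_{w\in\mathbb C}\mathbb E|m-w|^{-1/2}<\infty$. Moreover, there is $C_0>0$ such that, for all complex $\alpha$ and $\beta$,*

$$\mathbb E\ln|\alpha+\beta m|\ge\ln(|\alpha|+|\beta|)-C_0.$$

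*Proof.* The first claim follows from the bounded density and $|m-w|\ge|m-\operatorname{Re}w|$. For the second, it suffices to show $\mathbb E\ln|m-w|\ge\ln(1+|w|)-C_0$. If $|w|\le2M$, use $\mathbb E\ln|m-w|\ge-2\ln\mathbb E|m-w|^{-1/2}$. Otherwise $|m-w|\ge(1+|w|)/3$. ∎

When bounding the expected logarithm of a minor from below, we may therefore set a multiplier to 0, set it to 1, or pass to its coefficient. Each operation costs at most $C_0$.

**Proposition 2.** *The bound $S_p/p\ge\ln(1-\epsilon)+L(\theta)-o(1)$ holds uniformly*

*(a) for $p\le N\xi^{-\theta}/8$, when $\theta\in(0,1)$ is fixed;*

*(b) for $p\le N-\lceil2\Gamma/a\rceil$, when $\theta=0$.*

*Proof of (a).* Since $S_p/p$ is nonincreasing, it suffices to take $\ell=\lfloor\xi^\theta\rfloor$ and $p=\lfloor N/(8\ell)\rfloor$.

*Step 1: jumps.* For $1\le j\le p$, define two cells of $\ell$ sites:

$$\mathcal C_j=\{\text{even integers in }[4j\ell,\,4j\ell+2\ell)\},$$

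$$\mathcal C_j'=\{\text{odd integers in }[\xi+4j\ell-2\ell,\,\xi+4j\ell)\}.$$

For large $\xi$, the cells are disjoint subsets of $[0,N)$. Let $x\in\mathcal C_i$ and $x'\in\mathcal C'_j$. If $i=j$, then $0<x'-x<\xi$. If $i<j$, then $\xi<x'-x<N-\xi$.

Suppose that $G$ has one site in each $\mathcal C_j$ and $G'$ has one site in each $\mathcal C'_j$. The corresponding submatrix of $A$ is then triangular, and

$$|[A]_{G',G}|=|[A]_{G,G'}|=b^p.\tag{9}$$

*Step 2: selection of sites.* Fix an integer $\tau\ge2$ and small numbers $\eta,m_0\in(0,1)$. Put $Z=\mathbb E[|m|^\theta;|m|\ge m_0]$, and tilt the law of $m$ by the density $|m|^\theta\mathbf 1_{|m|\ge m_0}/Z$. Let $y$ be the tilted mean of $\ln|m|$. The relative entropy of the tilted law is $h=\theta y-\ln Z\ge0$. Set

$$J=\Big\lfloor\frac{\theta\ln\xi}{(\tau-1)(h+2\eta)}\Big\rfloor,\qquad\nu=J(\tau-1),\qquad T=J\tau+1.$$

Divide time into epochs of length $T$. With time indices suppressed, the product over one epoch is

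$$(AD)(B_JD)\cdots(B_1D),\qquad B_j=ADA\cdots DA,$$

where each $B_j$ contains $\tau$ factors $A$. Call the multipliers inside the $B_j$ *inner*, and those in the $J+1$ other diagonal matrices *outer*.

Each site has $\nu$ inner multipliers per epoch. Call the site *good* in that epoch if they all have modulus at least $m_0$ and their product has modulus at least $e^{\nu(y-\eta)}$. For large $\nu$, their average logarithmic modulus lies within $\eta$ of $y$ with tilted probability at least $1/2$. Hence

$$\mathbb P(\text{good})\ge\tfrac12Z^\nu e^{-\theta\nu(y+\eta)}\ge\tfrac12e^{-\nu(h+\eta)}.$$

Use the cells $\mathcal C_j$ in even epochs and $\mathcal C'_j$ in odd epochs. Reserve one site of each cell as a spare. Select the first good site among the other $\ell-1$, or the spare if none is good. Let $G_e$ be the set selected in epoch $e=0,1,\dots$. Our choice of $J$ gives $(\ell-1)\mathbb P(\text{good})\to\infty$, so the probability $\phi$ that a given cell uses its spare tends to zero.

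*Step 3: removal of cancellations.* Consider the minor $[X_{nT}]_{G_n,G_0}$. Condition on the inner multipliers of all sites that are not spares. This fixes every $G_e$ and leaves the remaining multipliers independent with their original law.

Use Lemma 1 to set the inner multipliers of each selected spare to 1. Then, in each outer matrix of epoch $e$, pass to the coefficient of $\prod_{i\in G_e}m_i$. By homogeneity, this coefficient involves no other entry of that matrix. What remains of the minor is exactly

$$\prod_{e=0}^{n-1}\Big([A]_{G_{e+1},G_e}\prod_{j=1}^J[\widehat B_{e,j}]_{G_e,G_e}\Big),\tag{10}$$

where the hat records the replacements by 1. The expected cost per epoch is at most $C_0p(\phi\nu+J+1)$.

*Step 4: the block minors.* Let $\Delta$ be the diagonal matrix obtained from $\widehat B=\widehat B_{e,j}$ by replacing every $A$ by $aI$. Its entries on $G_e$ have modulus at least $(am_0)^\tau$. In modulus, the entries of $\widehat B-\Delta$ are at most $M^\tau$ times those of

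$$A^\tau-a^\tau I=\sum_{s<\tau}a^{\tau-1-s}A^sK.$$

The latter entries are at most $\tau b$ and vanish beyond distance $\tau\xi$. Only $O(\tau\xi/\ell)$ sites of $G_e$ lie within this distance of a given site. On $G_e$ we therefore have $\widehat B=\Delta(I+F)$, where the absolute row sums of $F$ are $O(1/\ell)$. For large $\xi$, the eigenvalues of $F$ have modulus at most $1/2$, so

$$|[\widehat B]_{G_e,G_e}|\ge2^{-p}\prod_{i\in G_e}|\Delta_{ii}|.$$

Combining this with Eqs. (9) and (10), and letting $n\to\infty$, gives

$$T\frac{S_p}p\ge\ln b+J\tau\ln a+(1-\phi)\nu(y-\eta)-\phi\nu C_0-(J+1)(C_0+\ln2).$$

Consequently,

$$\liminf_{\xi\to\infty}\frac{S_p}p\ge\ln(1-\epsilon)+\Big(1-\frac1\tau\Big)\Big(y-\eta-\frac{h+2\eta}\theta\Big)-\frac{C_0+\ln2}\tau.$$

Since $y-h/\theta=\theta^{-1}\ln Z$, the claim follows by letting $\tau\to\infty$, $\eta\to0$ and $m_0\to0$.

*Proof of (b).* Take $p=N-\lceil2\Gamma/a\rceil$. Let $[A]_{G',G}$ be a $p\times p$ minor of largest modulus, which is at least $\prod_{k\le p}|\Lambda_k|/\binom Np$. In Eq. (4), keep only the path that alternates between $G$ and $G'$, by setting the other $N-p$ multipliers at each step to zero. Lemma 1 and the symmetry of $A$ give

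$$S_p\ge\sum_{k\le p}\ln|\Lambda_k|-\ln\binom Np+pL(0)-C_0(N-p).$$

By Eq. (5), every $|\Lambda_k|$ in this sum is at least $a/2$, and all but $N\xi^{-1/2}$ of them are at least $a-\xi^{-1/2}$. The sum is thus at least $p\ln(1-\epsilon)-o(N)$. Both subtracted terms are $o(N)$ because $N-p=O(N/\xi)$. ∎

### 3.3. Collective Growth

A perturbation that is spread over many sites responds to the mean multiplier $\mu$. To separate this mechanism from the previous one, we measure perturbations in a random norm whose weights obey a Kesten recursion [15].

**Proposition 3.** *(a) Let the multipliers be independent copies of any complex variable $m$ with $|m|\le M'$, mean $\mu$, and $(1-\epsilon)\mathbb E|m|\le\gamma_0$, where $0<\gamma_0<\gamma$. Then*

$$S_p\le\sum_{k\le p}\ln\max\{\gamma,|\mu\Lambda_k|\}+C\xi^{-c}(p+\Gamma),\tag{11}$$

*where $C$ and $c$ depend only on $M'$, $\gamma_0$ and $\gamma$.*

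*(b) For the model of §2, $\lambda_1\le\ln\max\{\gamma_*,|\mu|\}+o(1)$.*

*Proof of (a).* Put $\rho=\gamma_0/\gamma$ and $x_i^{(n)}=a|m_i^{(n)}|/\gamma$, so that $\mathbb Ex\le\rho<1$. Define diagonal matrices $P_n$ by

$$P_{0,i}=1,\qquad P_{n+1,i}=1+x_i^{(n+1)}P_{n,i}.$$

Choose $s\in(0,1]$ with $\rho(M'/\gamma)^s<1$. This number bounds $\mathbb Ex^{1+s}$, so Minkowski's inequality gives $\sup_n\mathbb EP_{n,i}^{1+s}\le C$. For $\eta\in(0,1]$, let

$$Q_n=K^2+\eta P_n^{-1},\qquad Y_n=\mathbb E\big[D_{n+1}^*AQ_{n+1}AD_{n+1}\,\big|\,D_1,\dots,D_n\big].$$

Write $D=D_{n+1}$, $\eta'=\eta/(1-\rho)$ and $H=K^2(A^2+\eta'I)$. We use $P_{n+1}\ge I$ and $|\alpha+\beta|^2\le|\alpha|^2/\rho+|\beta|^2/(1-\rho)$ to obtain

$$(ADv)^*Q_{n+1}(ADv)\le(Dv)^*H(Dv)+\frac{\eta\gamma^2}\rho\sum_i\frac{x_i^2|v_i|^2}{1+x_iP_{n,i}}.$$

Because $x^2/(1+xP)\le x/P$, the last term has conditional mean at most $\eta\gamma^2v^*P_n^{-1}v$. Independence gives

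$$\mathbb E\,D^*HD=|\mu|^2H+\operatorname{Var}(m)\operatorname{diag}H,$$

and $H_{ii}\le(1+\eta')b^2(2\xi+1)\le C/\xi$. Let $\Theta$ be the positive part of the matrix $|\mu|^2(A^2+\eta'I)-\gamma^2I$. Since $A$ and $K$ commute,

$$Y_n\le\gamma^2Q_n+K\Theta K+\frac C\xi I.\tag{12}$$

For $R>0$ we have $\eta Q_n^{-1}\le P_n\le RI+(P_n-RI)_+$. Hence $Q_n^{-1/2}Y_nQ_n^{-1/2}\le Y'+Y''$, where

$$Y'=\Big(\gamma^2+\frac{CR}{\xi\eta}\Big)I+Q_n^{-1/2}K\Theta KQ_n^{-1/2},\qquad Y''=\frac C{\xi\eta}(P_n-RI)_+.$$

Since $\|KQ_n^{-1/2}\|\le1$, the $k$th largest eigenvalue of $Y'$ is at most

$$\max\{\gamma^2,|\mu\Lambda_k|^2\}+C\eta+CR/(\xi\eta).$$

Also $\mathbb E\operatorname{tr}Y''\le C\Gamma R^{-s}/\eta$. For any $N\times p$ matrix $O$ with orthonormal columns, the bound $Y'\ge\gamma^2I$ gives

$$\ln\det O^*(Y'+Y'')O\le\ln\det O^*Y'O+\gamma^{-2}\operatorname{tr}Y''.$$

Let $V_n=X_nV$, with $V$ as in Eq. (3), and let $E_n=\mathbb E\ln\det(V_n^*Q_nV_n)$. We may assume that $S_p>-\infty$. Concavity of $\ln\det$ gives $E_{n+1}\le\mathbb E\ln\det(V_n^*Y_nV_n)$. Taking $O$ to span the range of $Q_n^{1/2}V_n$, we find

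$$E_{n+1}-E_n\le2\sum_{k\le p}\ln\max\{\gamma,|\mu\Lambda_k|\}+Cp\Big(\eta+\frac R{\xi\eta}\Big)+\frac{C\Gamma}{R^s\eta}.$$

Choose $R=\xi^{1/2}$ and $\eta=\xi^{-s/4}$. The error terms are then at most $C\xi^{-s/4}(p+\Gamma)$. Finally, $Q_n\ge(\eta/\max_iP_{n,i})I$ and $\mathbb E\ln\max_iP_{n,i}\le\ln(CN)$. Equation (3) thus gives $S_p\le\liminf E_n/(2n)$, which proves Eq. (11).

*Proof of (b).* Fix $\gamma>\max\{\gamma_*,|\mu|\}$, and fix $\eta$ so small that $\Theta=0$. Fix also a time $n$. Up to that time, the weights are bounded by a deterministic constant depending on $n$. For sufficiently large $\xi$, Eq. (12) shows that $v_t=X_tKe_0$ satisfies

$$\mathbb E\,v_t^*Q_tv_t\le2\gamma^{2t}v_0^*Q_0v_0\le C\gamma^{2t}/\xi\qquad(t\le n),$$

with $C$ independent of $n$. The vector $v_t$ is supported on a fixed set $G$ of at most $2(n+1)\xi+1$ sites. By the Cauchy–Schwarz inequality,

$$\mathbb E\|v_t\|_1\le\Big(\sum_{i\in G}\mathbb EP_{t,i}\Big)^{1/2}\big(\mathbb E\,v_t^*P_t^{-1}v_t\big)^{1/2}\le C\sqrt n\,\gamma^t.$$

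Now expand $X_ne_0$ according to the first step at which $K$ acts instead of $aI$. Independence gives

$$\mathbb E\|X_ne_0\|_1\le\gamma^n+\sum_{t=1}^n\gamma^{t-1}M\,C\sqrt n\,\gamma^{n-t}\le Cn^{3/2}\gamma^n.$$

By translation invariance, $\mathbb E\|X_nv\|_1\le Cn^{3/2}\gamma^n\|v\|_1$ for every $v$. Iterating and applying Jensen's inequality gives $\lambda_1\le\ln\gamma+n^{-1}\ln(Cn^{3/2})$. Let $\xi\to\infty$, then $n\to\infty$, and then decrease $\gamma$. ∎

For the matching lower bound, we continue analytically from a lattice without fluctuations. The use of subharmonicity follows Herman [16], and its combination with harmonic measure follows Bourgain and Goldstein [17].

**Proposition 4.** *Fix $\gamma>\gamma_*$. Uniformly over all $p$ with $|\mu\Lambda_p|\ge\gamma$,*

$$S_p\ge\sum_{k\le p}\ln|\mu\Lambda_k|-o(\Gamma).$$

*Proof.* Such $p$ are $O(\Gamma)$ by Eq. (5). Replace every multiplier by $m(z)=\mu+z(m-\mu)$ with $z$ complex, and write $S_p(z)$ for the resulting sum. Then $S_p(1)=S_p$ and $S_p(0)=\sum_{k\le p}\ln|\mu\Lambda_k|$. The function $S_p(z)$ is subharmonic, being the decreasing limit of the subharmonic functions $2^{-j}\mathbb E\ln\|\wedge^pX_{2^j}(z)\|$.

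Convexity gives $\mathbb E|m(z)|\le\mathbb E|m|$ for $z\in[0,1]$. We can therefore fix an open ellipse $\Omega\supset[0,1]$ on which $(1-\epsilon)\mathbb E|m(z)|\le\gamma_0<\gamma$. Proposition 3(a) gives

$$\psi(z):=S_p(z)-S_p(0)-C\xi^{-c}\Gamma\le0\qquad(z\in\Omega).$$

Let $\sigma=[1-\xi^{-4},1]$. Let $\Phi(z)$ be the average over $w\in\sigma$ of the positive Green function of $\Omega$ with pole $w$. This Green function is at most $\ln(\operatorname{diam}\Omega/|z-w|)$. Thus $\Phi$ is continuous, vanishes on $\partial\Omega$, is harmonic off $\sigma$, and satisfies $\Phi\le4\ln\xi+C$ and $\Phi(0)\ge c$.

Suppose that $\psi\le-h$ on $\sigma$ for some $h\ge0$. The maximum principle on $\Omega\setminus\sigma$ gives $\psi(0)\le-h\Phi(0)/(4\ln\xi+C)$. Since $\psi(0)=-C\xi^{-c}\Gamma$, this forces $h\le C\xi^{-c}\Gamma\ln\xi$. Hence some $z\in\sigma$ has $S_p(z)\ge S_p(0)-o(\Gamma)$.

It remains to move from this $z$ to 1. We have $|m(z)-m|\le2M\xi^{-4}$. Lemma 1 and the inequality $\ln(1+x)\le\sqrt x$ give, for every complex $w$,

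$$\mathbb E\ln|m(z)-w|-\mathbb E\ln|m-w|\le\sqrt{2M}\,\xi^{-2}\,\mathbb E|m-w|^{-1/2}\le C\xi^{-2}.$$

The determinant $\det(U^*X_nV)$ in Eq. (3) is affine in each of its $nN$ multipliers. Replacing them one at a time yields $S_p(z)\le S_p(1)+CN\xi^{-2}=S_p(1)+o(\Gamma)$. ∎

### 3.4. Matching the Two Regimes

*Proof of Theorem 1.* It suffices to prove Eq. (6) along sequences of $(\xi,N,k)$ for which $\theta_k$ converges to some $\theta$, and $k/\Gamma$ either diverges or stays bounded.

*Case 1: $k/\Gamma\to\infty$.* Let $p$ be either $k$ or $k'=\lceil(1+\delta/2)k\rceil$. Eventually $p\le(1-\delta/2)N$. We claim that

$$S_p/p\to\ln(1-\epsilon)+L(\theta).$$

For the upper bound, apply Proposition 1 with an exponent slightly larger than $\theta$, or with exponent 1 if $\theta=1$. In both cases the square root in Eq. (8) tends to zero. For the lower bound, apply Proposition 2(a) with an exponent slightly smaller than $\theta$, or Proposition 2(b) if $\theta=0$. Continuity of $L$ proves the claim.

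The exponents are ordered, so

$$\frac{S_{k'}-S_k}{k'-k}\le\lambda_k\le\frac{S_k}k.$$

Both sides tend to $\ln(1-\epsilon)+L(\theta)$. The $\ln^+$ term in Eq. (6) tends to zero, by Eq. (5) and $|\mu|\le\mathbb E|m|$.

*Case 2: $k=O(\Gamma)$.* Here $\theta=1$, and we must show that $\lambda_k=y_k+o(1)$, where $y_j=\ln\max\{\gamma_*,|\mu\Lambda_j|\}$. Case 1, applied at index $\lceil\Gamma\ln\xi\rceil$, gives $\lambda_j\ge\ln\gamma_*-o(1)$ for all $j\le\Gamma\ln\xi$.

Fix $\gamma>\gamma_*$. Use this last bound for the indices with $|\mu\Lambda_j|<\gamma$, and Proposition 4 for the others. Combine the result with Proposition 3(a) and let $\gamma\downarrow\gamma_*$. Uniformly for $p=O(\Gamma)$, we obtain

$$S_p=\sum_{j\le p}y_j+o(\Gamma).$$

Equation (5) gives $0\le y_j-y_{j+1}\le C/\Gamma$. Fix $t>0$ and put $d=\lceil t\Gamma\rceil$. Then

$$\lambda_k\ge(S_{k+d-1}-S_{k-1})/d\ge y_k-Ct-o(1).$$

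If $k\ge d$, then likewise $\lambda_k\le(S_k-S_{k-d})/d\le y_k+Ct+o(1)$. If $k<d$, Proposition 3(b) gives $\lambda_k\le y_1+o(1)\le y_k+Ct+o(1)$. Letting $t\to0$ completes the proof. ∎

### 3.5. Fractal Dimension

The Kaplan–Yorke dimension is $D_\lambda=p+S_p/|\lambda_{p+1}|$, where $p\ge0$ is the largest index with $S_p\ge0$. We set $D_\lambda=N$ if $p=N$. It is at least the number of positive exponents and is less than any index $p$ with $S_p<0$.

**Corollary 1.** *As $\xi\to\infty$:*

1. *If $\ln(1-\epsilon)+L(0)>0$, then $D_\lambda/N\to1$.*
2. *If $\ln(1-\epsilon)+L(0)<0$ and $\gamma_*>1$, then*
$$D_\lambda=N\xi^{-\theta_*+o(1)},\tag{13}$$
*where $\theta_*$ is the unique root in $(0,1)$ of $\mathbb E|(1-\epsilon)m|^{\theta}=1$.*
3. *If $\gamma_*<1<|\mu|$, then $cN/\xi\le D_\lambda\le CN/\xi$.*
4. *If $\gamma_*<1$ and $|\mu|<1$, then eventually $\lambda_1<0$.*

*Proof.* Statements 1 and 4 follow directly from Eq. (6). For statement 2, take $k=\lceil N\xi^{-\theta}\rceil$ with $\theta\in(0,1)$. If $\theta>\theta_*$, Eq. (6) eventually gives $\lambda_k>0$. If $\theta<\theta_*$, Eq. (8), with an exponent between $\theta$ and $\theta_*$, eventually gives $S_k<0$. For statement 3, Eqs. (5) and (6) give $\lambda_k>0$ for $k\le1+c\Gamma$, while Eq. (8) with $\theta=1$ gives $S_p<0$ for $p\ge C\Gamma$. ∎

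In statement 2, the dimension exceeds $N/\xi$ by a power of $\xi$. Almost all of the active degrees of freedom then lie outside the regime governed by the coupling eigenvalues.

A noisy lattice realizes the model exactly. Take $f(u)=r(1/4-u^2)$, add independent noise uniform on $[0,1)$ to Eq. (2), and reduce modulo 1 to $[-1/2,1/2)$. The states are then independent and uniform, so $m$ is uniform on $[-r,r]$. Equation (6) becomes

$$\lambda_k=\ln\big((1-\epsilon)r\big)-\frac{\ln(1+\theta_k)}{\theta_k}+o(1).$$

Equation (13) applies for $2<(1-\epsilon)r<e$, with $((1-\epsilon)r)^{\theta_*}=1+\theta_*$. Every value in $(0,1)$ occurs, and $\theta_*=1/2$ only at $(1-\epsilon)r=9/4$.

### 3.6. Dimension and Covariant Lyapunov Vectors of the Quadratic Lattice

We now drop the independence assumption and consider Eq. (2) without noise. As in [6], take $f(u)=2.8(1/4-u^2)$ and $\epsilon=0.7$. The cube $[-0.672,0.7]^N$ is mapped into itself.

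**Theorem 2.** *Let $N\ge4\xi$, and consider any ergodic invariant probability measure on this cube.*

*(a) Its dimension satisfies $D_\lambda\le1.5\times10^4\,N/\xi$. The order $N/\xi$ is attained by some invariant measure.*

*(b) There are absolute constants $c,R,\xi_0>0$ such that, for $\xi\ge\xi_0$, every normalized CLV with nonnegative exponent has time-averaged power at least $c$ in the wavenumbers $|q|\le RN/\xi$. The time average is understood as a lower limit.*

*Proof.* We estimate volume growth in a state-dependent norm, as in [18]. Let $s$ and $s'$ be the values of $|u_i|/0.7$ at two successive times. Then $|f'|=3.92s$, and Eq. (2) gives

$$s'\le\max\{1-0.588s^2,\ 0.372+0.588s^2\}.$$

With $g(s)=\max\{s,0.8\}^5$, we claim that

$$0.3\,|f'|\,\frac{g(s')}{g(s)}=1.176\,s\,\frac{g(s')}{g(s)}\le0.96.\tag{14}$$

There are three cases.

- If $s'\le0.8$, the left side is at most $1.176\times0.8<0.95$.
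- If $s\le0.8<s'$, then $s'\le1-0.588s^2$. The function $s(1-0.588s^2)^5$ is largest at $0.588s^2=1/11$, where it is below $0.245$. The left side is then below $1.176\times0.245/0.8^5<0.88$.
- If $s,s'>0.8$, then $s'\le0.372+0.588s^2\le0.96s$, by convexity and the values at $s=0.8$ and $s=1$. The left side is at most $1.176\times0.96^5<0.96$.

(a) Let $g_n$ be the diagonal matrix of these weights at time $n$, and let $K_0=A-0.3I$. The weights are bounded above and below, so the matrices

$$g_nAD_ng_{n-1}^{-1}=0.3\,g_nD_ng_{n-1}^{-1}+g_nK_0D_ng_{n-1}^{-1}\tag{15}$$

have the same exponents as the lattice. By Eq. (14), the first term has norm at most $0.96$. We also have $g\le1$, $|f'|/g\le3.92/0.8^4<9.6$ and $\operatorname{tr}K_0^2=0.245\,\Gamma$. The second term therefore has squared Frobenius norm at most $23\Gamma$.

The geometric mean of the $p$ largest singular values is at most their arithmetic mean, which is subadditive in the matrix. Thus

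$$S_p\le p\ln\big(0.96+\sqrt{23\Gamma/p}\big).$$

This is negative for $p>14375\,\Gamma$, which proves the upper bound.

At the positive homogeneous fixed point, $|f'|=\sqrt{8.84}-1>1.9$ and $\lambda_k=\ln|f'|+\ln|\Lambda_k|$. The last inequality of Eq. (5) shows that at least $c\Gamma$ of these exponents are positive.

(b) The formula for $\Lambda(q)$ gives

$$\Lambda(q)\ge a-\frac b{\sin(\pi/(2\xi+1))}\longrightarrow0.3-\frac{0.7}\pi>\frac1{20}.$$

Hence $\|A^{-1}\|\le20$ for large $\xi$. Let $v_n=AD_nv_{n-1}$ have a nonnegative exponent, and put $\kappa_n=\|K_0v_n\|/\|v_n\|$. We have $K_0D_nv_{n-1}=A^{-1}K_0v_n$ and $\|v_n\|\le9.6\|g_{n-1}v_{n-1}\|$. Equation (15) then gives

$$\frac{\|g_nv_n\|}{\|g_{n-1}v_{n-1}\|}\le0.96+192\,\kappa_n.$$

The limiting geometric mean of the left side is at least 1. The time average of $\kappa_n$ is therefore at least $c_1=1/4800$, and that of $\kappa_n^2$ is at least $c_1^2$.

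The eigenvalue of $K_0$ at wavenumber $q\ne0$ has modulus at most $\Gamma/(4|q|)+b\le\Gamma/(2|q|)$. Thus $\kappa_n^2$ is at most $c_1^2/4$ plus the fraction of the power of $v_n$ in $|q|\le\Gamma/c_1$. The claim follows with $R=1/c_1$ and $c=3c_1^2/4$. ∎

The band in part (b) contains only a fraction $O(1/\xi)$ of all wavenumbers. Part (b) therefore establishes, for large $\xi$, a long-wave concentration of the kind observed in [6].

This concentration does not follow from the coupling matrix alone. Keep $\epsilon=0.7$, but take independent multipliers with a symmetric law, and evolve any fixed initial vector. The components of $D_nv_{n-1}$ have independent fair signs, so its expected normalized power is exactly $1/N$ at each wavenumber. Since $1/20\le\Lambda(q)\le1$, the expected share of the power of $v_n$ in the same band is $O(1/\xi)$ for every $n\ge1$, even when $\lambda_1>0$.

## 4. Conclusion

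For independent multipliers and a large coupling range, Eq. (6) gives the Lyapunov spectrum in terms of the coupling eigenvalues and the moments of one multiplier. The eigenvalue formula (1) describes a collective band of $O(N/\xi)$ exponents, which is present only if the mean multiplier is large enough. Outside this band, the shape of the spectrum is set by the local fluctuations. These can make the dimension density decay with any power between 0 and 1. For the deterministic quadratic lattice, the dimension density decays at least as fast as $1/\xi$, which rules out $\xi^{-1/2}$ as an asymptotic law.

Theorem 1 gives no rate of convergence and omits the last $\delta N$ exponents. It does not apply to the correlated multipliers of the deterministic lattice, for which we have proved only the bounds of Theorem 2. The constants in those bounds are too weak to constrain the data of [6] at $\xi\le7$. Extending Eq. (6) to multipliers generated by deterministic chaos remains open.
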